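\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Or}{{\rm O}}
\newcommand{\rl}{\rho_{t,{\rm mod}\,\la}}

\title[The residual monodromy for the Dwork family]
{An elementary determination of the residual monodromy for the Dwork family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residual monodromy, the Dwork family, hypergeometric groups, transvections}

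\begin{document}

\begin{abstract}
We compute the residual monodromy groups of the Dwork family in every
characteristic without using the classification of linear groups generated
by transvections. This gives an elementary proof of a theorem of Yamauchi.
The proof also decides which of his alternatives occurs in characteristic
two, and so settles his conjecture on the mod 2 monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a direct computation of the image of the monodromy
representation of the Dwork family modulo a prime. We first recall where the
question comes from.

Harris, Shepherd-Barron and Taylor \cite{HSBT} used the Dwork family to prove
potential automorphy theorems. Their method requires certain coverings of the
base to be connected, and hence requires knowledge of the residual monodromy.
Barnet-Lamb, Geraghty, Harris and Taylor \cite[Section 4]{BGHT} allowed larger
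coefficient fields and showed that the image is a full symplectic group in odd
characteristic. Yamauchi \cite[Theorem 1.1]{Y} added characteristic two, where
he showed that the image is a symplectic, orthogonal or symmetric group.

Both results are deduced from the classification of irreducible linear groups
generated by transvections. In odd characteristic the classification is due to
Wagner \cite{W} and Zalesskii--Serezhkin \cite{ZS}. In characteristic two,
\cite{Y} uses Kantor's theorem \cite{Kan}, which depends on the work of Fischer,
Aschbacher and Timmesfeld (see \cite[Section 1]{E}). We replace all of this by
a computation with a few vectors at a time.

We need some notation to state the result. Let $n\ge4$ be even and let
$N\ge n+1$ be odd. Put $R=\Z[\frac1N,\zeta_N+\zeta_N^{-1}]$, where
$\zeta_N\in\C$ is a primitive $N$-th root of unity. The hypersurfaces
$$X_1^N+\cdots+X_N^N=NtX_1\cdots X_N$$
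form a smooth family over $T_0(\C)=\C\setminus\mu_N$. Let $V_B$ be the
symplectic local system of rank $n$ over $R$ cut out of their middle cohomology
in \cite[Section 4]{BGHT} and \cite[Section 2.3]{Y}. For a non-zero prime $\la$
of $R$, with residue field $k_\la$ of characteristic $p$, let
$$\rl:\pi_1(T_0(\C),t)\longrightarrow\Sp_n(k_\la)$$
be the monodromy of $V_B/\la$. Set $l_\la=\F_p$ when $N=n+1$, and
$l_\la=k_\la$ otherwise.

\begin{thm}\label{main}
{\rm(}Propositions \ref{reduction}, \ref{odd}, \ref{even} and \ref{sign}{\rm)}
Up to conjugacy in $\GL_n(k_\la)$, the image of $\rl$ is as follows.
\begin{enumerate}
\item If $p$ is odd, it is $\Sp_n(l_\la)$.
\item If $p=2$, it is
\begin{enumerate}
\item $S_{n+1}$ in its standard representation, if $N=n+1$ and $n$ is a power
of $2$;
\item $S_{n+2}$ in its standard representation, if $N=n+1$ and $n+2$ is a power
of $2$;
\item $\Or_n^\ve(l_\la)$ in all other cases, and then it is isomorphic to
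neither $S_{n+1}$ nor $S_{n+2}$.
\end{enumerate}
\end{enumerate}
In {\rm(c)}, we have $\ve=-$ exactly when $N=n+1$ and $n\equiv2,4\bmod 8$, or
when $N>n+1$, $n\equiv2\bmod4$ and $|k_\la|\equiv-1\bmod N$.
\end{thm}

This contains \cite[Theorem 1.1]{Y}. It also proves \cite[Conjecture 1.2]{Y},
which was verified there for $n\le120$ by computer, and for $n$ a power of $2$
by means of toric geometry and Galois representations. The symplectic
alternative never occurs for $p=2$; this corrects \cite[Proposition 2.12]{Y}
(see Remark \ref{correction}).

Like the earlier proofs, ours starts from the known monodromy over $\C$
(Theorem \ref{complex}). The only classification it uses is the classical list
of finite subgroups of $\SL_2$ (Theorem \ref{dickson}). Outside the cases (a)
and (b), we show that the image contains every transvection of the expected
classical group. Over $\F_2$ this comes down to the parity of three binomial
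coefficients.

Several ingredients have a history. The irreducibility argument, and the
description of the invariant form in an eigenbasis, follow Beukers and Heckman
\cite[Sections 3 and 4]{BH}. Generation by transvections and the field of
definition are already in \cite[Lemma 4.6]{BGHT} and \cite{Y}. The closest
precedent for Section \ref{TI} is the self-contained treatment of symplectic
groups for $p\ge5$ by Arias-de-Reyna, Dieulefait and Wiese \cite{ADW}. Following
Mitchell, they also begin with a form of Lemma \ref{plane}, and they then merge
subspaces step by step. For the general theory in characteristic two we refer to
\cite{M}, \cite{P}, and for orbits over $\F_2$ to \cite{J}, \cite{Se}. Filling
out the unipotent radical of the stabilizer of a line, as we do in Section
\ref{TII}, is a familiar strategy; it is applied to hypergeometric groups over
$\Z$ in \cite{SV}. None of these results is assumed here.

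Section \ref{DF} reduces the problem to two explicit matrices and constructs
their invariant forms. Sections \ref{TI} and \ref{TII} treat odd and even
characteristic respectively. The sign $\ve$, which is not needed for
\cite[Theorem 1.1]{Y}, is computed in the Appendix.

\subsection{Notation}
Let $(V,\om)$ be a symplectic space over a finite field $k$. For $x\in V$ and
$a\in k$, put
$$\tau_x^a(y)=y+a\,\om(y,x)x,\qquad \tau_x=\tau_x^1 .$$
Thus $\tau_{cx}=\tau_x^{c^2}$, and $\gamma\tau_x^a\gamma^{-1}=\tau_{\gamma x}^a$
for $\gamma\in\Sp(V)$. For a subgroup $H\subset\Sp(V)$ and $x\neq0$, we write
$M_x(H)$ for the additive group $\{a\in k\mid\tau_x^a\in H\}$.

In characteristic two, let $Q$ be a quadratic form with polar form $\om$. We
call $x$ a \emph{unit vector} if $Q(x)=1$. Since
$Q(\tau_xy)=Q(y)+\om(y,x)^2(1+Q(x))$, a non-zero $x$ is a unit vector if and
only if $\tau_x\in\Or(Q)$. We use freely that squaring is bijective on a finite
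field of characteristic two.

The transvections $\tau_x^a$ generate $\Sp(V)$. The $\tau_x$ with $Q(x)=1$
generate $\Or(Q)$, except for $\Or_4^+(\F_2)$. See \cite[Chapters 8 and 11]{T}
for both facts.

The \emph{standard representation} of $S_{n+2}$ is the space $D$ of vectors of
even weight in $\F_2^{n+2}$ modulo $(1,\dots,1)$, with the dot product. The
transposition $(i\,j)$ acts as $\tau_{e_i+e_j}$, and the action is faithful for
$n\ge4$. Its restriction to the stabilizer of a letter is the standard
representation of $S_{n+1}$.

\section{The Dwork family}\label{DF}
In this section we identify the image of $\rl$ with a hypergeometric group over
$l_\la$.

\subsection{The complex monodromy}
Let $J=\{\frac{N-n+1}2,\dots,\frac{N+n-1}2\}\subset\Z/N\Z$. This is a set of $n$
consecutive residues with $J=-J$ and $0\notin J$. Put
$$f=(X-1)^n,\qquad g=\prod_{j\in J}(X-\zeta_N^j)\in R[X].$$
Let $A$ and $B$ be their companion matrices. They act on polynomials of degree
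less than $n$ as multiplication by $X$ modulo $f$ and modulo $g$ respectively.
Let $\gamma_0,\gamma_1,\gamma_\infty$ be the usual generators of
$\pi_1(\C\setminus\{0,1\})$, with $\gamma_0\gamma_1\gamma_\infty=1$. The next
statement is all that we use about $V_B$. It rests on work of Katz \cite{Katz}
and on Levelt's theorem \cite[Theorem 3.5]{BH}.

\begin{thm}[{\cite[Section 4, Lemma 4.3 and Corollary 4.4]{BGHT}}]\label{complex}
On $T_0(\C)\setminus\{0\}$, the local system $V_B\otimes_R\C$ is the pullback
under $t\mapsto t^N$ of the local system on $\C\setminus\{0,1\}$ given by
$\gamma_0\mapsto B^{-1}$, $\gamma_1\mapsto BA^{-1}$, $\gamma_\infty\mapsto A$.
\end{thm}

From now on we reduce $f,g,A,B$ modulo $\la$ and write $k=l_\la$. As $p\nmid N$,
the zeros of $g$ are the $\zeta^j$ $(j\in J)$ for some $\zeta\in\bF_p$ of order
$N$, and $k_\la=\F_p(\zeta+\zeta^{-1})$.

\begin{lem}\label{field}
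The coefficients of $g$ generate the field $k$.
\end{lem}
\begin{proof}
If $N=n+1$, then $g=1+X+\cdots+X^n$. Let $N>n+1$, and let $a$ be a power of $p$
such that $x\mapsto x^a$ fixes the coefficients. Then $aJ=J$, so
$|(J+a)\setminus J|=|(J+1)\setminus J|=1$. If $0<a_0<N$ represents $a$, the left
side is $\min(a_0,N-a_0,n,N-n)$. Hence $a\equiv\pm1\bmod N$, and $x\mapsto x^a$
fixes $k_\la$.
\end{proof}

\subsection{Invariant forms}
Identify $V=k[X]/(g)$ with the polynomials of degree less than $n$, and put
$$\G=\langle A,B\rangle\subset\GL(V),\qquad v=f-g,\qquad v_i=B^iv.$$
Since $f$ and $g$ are coprime, $v$ generates the $k[X]$-module $V$.

\begin{lem}\label{forms}
The group $\G$ preserves a symplectic form $\om$ such that $AB^{-1}=\tau_v$ and
\begin{equation}\label{series}
f/g=1+\sum_{i\ge1}\om(v,v_i)X^i\quad\text{in }k[[X]].
\end{equation}
The elements $\om(v,v_i)$ generate the field $k$. If $p=2$, then $\G$ preserves
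a quadratic form $Q$ with polar form $\om$.
\end{lem}
\begin{proof}
The zeros $\beta$ of $g$ are simple and fall into $n/2$ pairs
$\{\beta,\beta^{-1}\}$. Write
\begin{equation}\label{partial}
\frac fg=1+\sum_\beta\frac{d_\beta}{1-X/\beta},\qquad d_\beta\ne0.
\end{equation}
The left side is invariant under $X\mapsto X^{-1}$, so $d_{\beta^{-1}}=-d_\beta$.
Hence
$$\om(yv,y'v)=\sum_\beta d_\beta\,y(\beta)\,y'(\beta^{-1})\qquad(y,y'\in k[X])$$
is alternating, non-degenerate and $B$-invariant. Its values are Galois
invariant, so they lie in $k$. Expanding \eqref{partial} gives \eqref{series}.
As $f\in\F_p[X]$, the assertion on $k$ follows from Lemma \ref{field}.

The map $AB^{-1}$ fixes $X,\dots,X^{n-1}$ and sends $X^n-g$, whose constant term
is $-1$, to $X^n-f$. Thus $AB^{-1}x=x+x(0)v$. If $x\equiv yv\bmod g$ and
$\deg x<n$, then $x/g=\sum_\beta d_\beta y(\beta)/(1-X/\beta)$, and $X=0$ gives
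$x(0)=\om(x,v)$. So $A=\tau_vB$, and $A$ preserves $\om$.

For $p=2$, define
$Q(yv)=\sum_{\{\beta,\beta^{-1}\}}d_\beta\,y(\beta)\,y(\beta^{-1})$, with one
term for each pair. This form is $k$-valued and $B$-invariant, with polar form
$\om$. Put $X=1$ in \eqref{partial}. Since $f(1)=0$ and
$\frac1{1+\beta}+\frac1{1+\beta^{-1}}=1$, we get $0=1+Q(v)$. Hence $\tau_v$
preserves $Q$ as well.
\end{proof}

\subsection{Monodromy groups}

\begin{lem}\label{irred}
The group $\G$ is absolutely irreducible, and it is generated by the
$\tau_{v_i}$.
\end{lem}
\begin{proof}
A non-zero stable subspace of $V\otimes\bF_p$ contains a vector $x$, and
$\om(x,v_i)\ne0$ for some $i$ because the $v_i$ span $V$. It then contains
$\tau_{v_i}x-x$, hence $v_i$, hence every $v_j$.

The $\tau_{v_i}$ generate a subgroup which contains $\tau_v$ and is normalized
by $B$, so it is normal. The quotient is generated by the common image of $A$
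and $B$. It is trivial, since $A$ has $p$-power order and $B^N=1$.
\end{proof}

\begin{prop}\label{reduction}
The image of $\rl$ is conjugate to $\G$ in $\GL_n(k_\la)$.
\end{prop}
\begin{proof}
We may take $t\ne0$. The group $\Pi=\pi_1(T_0(\C)\setminus\{0\},t)$ surjects
onto $\pi_1(T_0(\C),t)$. It is also a normal subgroup of
$\pi_1(\C\setminus\{0,1\})$ containing $\gamma_1$. By Lemma \ref{irred}, the
reduction of the representation in Theorem \ref{complex} maps $\Pi$ onto $\G$,
and is absolutely irreducible on $\Pi$. It has the same characteristic
polynomials on $\Pi$ as $\rl$, so the two are isomorphic over $k_\la$ by the
Brauer--Nesbitt theorem.
\end{proof}

By Schur's lemma, this isomorphism carries $\om$ to a multiple of the pairing on
$V_B/\la$.

\section{Transvections I: odd characteristic}\label{TI}

\subsection{Basics}
In this subsection $p$ is arbitrary. We call a non-zero $x\in V$ a \emph{root}
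if $\tau_x\in\G$. The group $\G$ permutes the roots.

\begin{lem}\label{span}
For every non-zero $z\in V$, the roots outside $z^\perp$ span $V$.
\end{lem}
\begin{proof}
The set of these roots contains some $v_i$. Let $u$ be any root. If $u\perp z$,
then $\tau_u$ permutes the set. Otherwise $u$ belongs to it. In both cases
$\tau_u$ preserves its span, so Lemma \ref{irred} applies.
\end{proof}

\begin{thm}[{Dickson \cite[\S\S239--261]{D}; see also \cite[Theorem B]{F}}]
\label{dickson}
A finite irreducible subgroup of $\SL_2(\bF_p)$ generated by transvections is
conjugate to $\SL_2(K)$ for a finite field $K$, with the following exceptions:
dihedral groups of twice odd order when $p=2$, and groups isomorphic to
$\SL_2(\F_5)$ when $p=3$.
\end{thm}

\begin{lem}\label{plane}
Let $P$ be a symplectic plane over $k$, and let $H\subset\SL(P)$ be generated by
transvections. Suppose that $c=\om(x,y)\ne0$, $1\in M_x(H)$ and $M_y(H)\ne0$.
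Then one of the following holds:
\begin{enumerate}
\item $M_x(H)=c^2M_y(H)$ is a field $K$, and $H=\SL(Kx\oplus Kc^{-1}y)$;
\item $H$ is one of the exceptions above, and $|M_x(H)|=|M_y(H)|=p$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H$ is absolutely irreducible. The exceptional groups have Sylow
$p$-subgroups of order $p$, which gives (2). Otherwise
$H=\gamma\SL_2(K)\gamma^{-1}$ in the basis $x,c^{-1}y$. As $\SL_2(K)$ is doubly
transitive on the centres of its transvections, we may take $\gamma$ diagonal.
Then $M_x(H)=dK$ and $c^2M_y(H)=d^{-1}K$, where $d$ is the ratio of the entries
of $\gamma$. Finally $d\in K$, because $1\in M_x(H)$.
\end{proof}

\subsection{A proof for odd $p$}

\begin{prop}\label{odd}
If $p$ is odd, then $\G=\Sp(V)$.
\end{prop}
\begin{proof}
Write $M_x=M_x(\G)$. Suppose that $x$ is a root, $\om(x,y)\neq0$ and $M_y\ne0$.
The transvections of $\G$ with centre $kx$ or $ky$ generate a group $H$ which is
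trivial on the orthogonal complement of $P=kx+ky$. Lemma \ref{plane} applies to
$H$. In both of its cases $|M_x|=|M_y|$.

\emph{Step 1: case {\rm(2)} does not occur.}
Suppose that $p=3$, $H\simeq\SL_2(\F_5)$ and $|M_x|=3$. Since $n\ge4$, Lemma
\ref{span} gives a root outside $x^\perp\cup P$. Write it as $u+z$ with
$0\ne u\in P$ and $0\ne z\in P^\perp$. The involution of $H$ acts as $-1$ on
$P$, so for $a\in Hu$ both $z+a$ and $z-a$ are roots. They are orthogonal, and
$$\tau_{z+a}\tau_{z-a}^{-1}=1+\nu_a,\qquad \nu_a(w)=2\om(w,a)z+2\om(w,z)a .$$
We have $\nu_a\nu_b(w)=4\om(b,a)\om(w,z)z$, and triple products vanish. So the
commutator of $1+\nu_a$ and $1+\nu_b$ is $\tau_z^{8\om(b,a)}$. Thus
$8\om(hu,u)\in M_z$ for all $h\in H$.

The elements of order $5$ generate $H$, so one of them, say $h$, has
$\om(hu,u)\ne0$. Its trace $s$ on $P$ satisfies $s^2+s=1$, whence $s\notin\F_3$.
As $\om(h^2u,u)=s\,\om(hu,u)$, we get $|M_z|>3$. But some $\gamma x$ with
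$\gamma\in\G$ is not orthogonal to $z$, and then $|M_z|=|M_{\gamma x}|=3$. This
is a contradiction.

Consequently, for non-orthogonal roots $x$ and $y$, the group $M_x=M_y$ is a
field containing $\om(x,y)^2$. Put $K=M_v$, and let $\Omega$ be the set of roots
$y$ with $\om(y,v)=1$. A root outside $v^\perp$ has the form $cy$ with
$y\in\Omega$ and $c^2\in K$. In particular $\Omega$ spans $V$. Applying the
$\tau_v^a$ shows that $\Omega+Kv=\Omega$.

\emph{Step 2: $K=k$.}
For $y,y'\in\Omega$, the squares of $\om(y,y')$ and of $\om(y,y'+v)=\om(y,y')+1$
lie in $K$. Hence $\om(y,y')\in K$, and $\om$ is $K$-valued on the $K$-span
$V_K$ of $\Omega$. If $u$ is a root in $v^\perp$, then $\tau_u$ permutes
$\Omega$. Any other root $u=cy$ has $\tau_u=\tau_y^{c^2}$, which preserves
$V_K$. So $V_K$ is $\G$-stable. It contains $v$ and therefore all $v_i$, and
Lemma \ref{forms} gives $K=k$.

\emph{Step 3: conclusion.}
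Now $M_y=k$ for every root $y\notin v^\perp$, so the non-zero multiples of such
a root are roots. Let $y,y'\in\Omega$. If $\om(y,y')\ne0$, the roots
$\tau_y^ay'$ fill out $y'+ky$. Rescaling, we see that $\Omega$ contains the
affine line through $y$ and $y'$. If $\om(y,y')=0$, the same follows by using
$y'+v$ and $\Omega+kv=\Omega$. As $|k|>2$, the set $\Omega$ is an affine
subspace. It spans $V$, so it is the whole hyperplane $\om(\cdot,v)=1$.

Thus $M_y=k$ for every $y\notin v^\perp$. By irreducibility every non-zero
vector is $\G$-conjugate to such a $y$, so $\G$ contains all symplectic
transvections.
\end{proof}

\section{Transvections II: even characteristic}\label{TII}
In this section $p=2$. Then $\G\subset\Or(Q)$, and roots are unit vectors. We
obtain further roots from a single orthogonal pair.

\subsection{Orthogonal roots}

\begin{lem}\label{pair}
There is a root $v'\ne v$ orthogonal to $v$.
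\end{lem}
\begin{proof}
A Sylow $2$-subgroup of $\G$ containing $A$ contains $\tau_x$ for some
$x\in\G v$. It also contains $\tau_x\tau_{Ax}$, which is therefore unipotent.
This element has trace $n+\om(x,Ax)^2$, so $x\perp Ax$.

Suppose that $Ax=x$. As $A$ is a single Jordan block of size at least $3$, we
can write $x=Ay+y$ with $y\in(A+1)V\subset x^\perp$. Then
$Q(x)=\om(Ay,y)=\om(x,y)=0$, which is false. So $Ax\ne x$, and we conjugate $x$
back to $v$.
\end{proof}

Fix any such $v'$ and put $z=v+v'$, so that $z\ne0$ and $Q(z)=0$. We call a root
\emph{outer} if it is not in $z^\perp$. For $u\in z^\perp$, consider the Eichler
transformation
$$E_u(x)=x+\om(x,z)u+\bigl(\om(x,u)+Q(u)\om(x,z)\bigr)z .$$
Direct substitution gives
$$E_uE_{u'}=E_{u+u'},\qquad E_{sz}=1,\qquad E_{sv}=\tau_v\tau_{v+sz},\qquad
\gamma E_u\gamma^{-1}=E_{\gamma u}$$
for $s\in k$ and for $\gamma\in\Or(Q)$ fixing $z$. Hence
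$$L=\{u\in z^\perp\mid E_u\in\G\},\qquad
M=\{s\in k\mid sv\in L\}=\{s\in k\mid v+sz\text{ is a root}\}$$
are additive groups, and $1\in M$. Since $\tau_yu+u=\om(u,y)y$, we have
\begin{equation}\label{spread}
\om(u,y)\,y\in L\quad\text{for all $u\in L$ and all roots $y\in z^\perp$.}
\end{equation}

\begin{lem}\label{three}
Let $w$ be an outer root, and put $\alpha=\om(w,v)$ and $\delta=\om(w,z)$.
Suppose that $\alpha+\delta M$ has at least two non-zero elements. Then $M$ is a
field containing $\alpha$. If moreover $M=k$, then every unit vector of
$W=kv+kz+kw$ is a root.
\end{lem}
\begin{proof}
The radical of $\om$ on $W$ is spanned by the unit vector $r=v+(\alpha/\delta)z$.
As $Q(x+sr)=Q(x)+s^2$, the unit vectors of $W$ map bijectively onto the
symplectic plane $P=W/kr$. Let $\bar w,e\in P$ be the images of $w,z/\delta$.
Then $\om(\bar w,e)=1$, and $v+sz$ maps to $(\alpha+\delta s)e$.

Let $H\subset\SL(P)$ be generated by the transvections induced by the roots in
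$W$. The group $M_e(H)$ contains the squares of the elements of
$\alpha+\delta M$, so it has more than two elements. By Lemma \ref{plane},
$H=\SL(K\bar w\oplus Ke)$ for a field $K\supset\alpha+\delta M$ with $|K|\ge4$.
All non-zero vectors of $K\bar w\oplus Ke$ are $H$-conjugate to $\bar w$, so the
unit vectors above them are roots. In particular
$K^\times\subset\alpha+\delta M\subset K$. Since $|M|$ is even,
$\alpha+\delta M=K$. From $0,1\in M$ we get $\alpha,\delta\in K$ and $M=K$.

If $M=k$, the only unit vector of $W$ not yet covered is $r$. It is a root
because $\alpha/\delta\in M$.
\end{proof}

\begin{lem}\label{full}
We have $M=k$.
\end{lem}
\begin{proof}
The set $F=\{a\in k\mid aM\subset M\}$ is a field contained in $M$. By Lemma
\ref{forms}, it suffices to show that $\alpha=\om(y,v)$ lies in $F$ for every
root $y$. We may assume $\alpha\ne0$.

If $y\perp z$ and $s\in M$, then \eqref{spread} gives $s\alpha y\in L$ and then
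$s\alpha^2v\in L$. So $\alpha^2\in F$, and $\alpha\in F$. If $y$ is orthogonal
to neither $z$ nor $v'$, then $\alpha$ and $\alpha+\om(y,z)$ are distinct and
non-zero, and Lemma \ref{three} gives $\alpha\in M=F$.

There remains the case $y\perp v'$. By Lemma \ref{span}, some root $w$ is
orthogonal to neither $v$ nor $v'$. The four roots
$w,\tau_vw,\tau_yw,\tau_y\tau_vw$ are not orthogonal to $v'$, so their pairings
with $v$ lie in $F$ by the cases already treated. The sum of these pairings is
$\om(w,v)\alpha^2$. Hence $\alpha\in F$.
\end{proof}

\subsection{A group theoretic argument}

\begin{prop}\label{criterion}
We have $\G=\Or(Q)$ in each of the following cases:
\begin{enumerate}
\item $k\ne\F_2$;
\item $k=\F_2$, and there are roots $a,a'$, each orthogonal to neither $v$ nor
$v'$, such that $v,v',a,a'$ are linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U=\{u\mid ku\subset L\}$, a subspace of $z^\perp$. It contains $z$, and it
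contains $v$ by Lemma \ref{full}. By \eqref{spread}, it contains every root in
$z^\perp$ which is not orthogonal to $U$. Let $U_0$ be the span of $v,z$ in case
(1), and of $v,z,a,a'$ in case (2). Then $U_0\subset U$. As $U_0$ has even
dimension and $z$ lies in its radical, the radical contains a vector
$u_0\notin kz$.

\emph{Step 1: for any outer root $w$ and any $z'\notin z^\perp$, there is an
outer root $x\in kw+U_0$ orthogonal to $z'$.}
In case (1), choose $\tilde w\in w+kz$ and $\tilde v\in v+kz$ orthogonal to
$z'$. The monic quadratic polynomial $Q(\tilde w+s\tilde v)$ is non-zero at some
$s\in k$. A multiple of $\tilde w+s\tilde v$ is then a unit vector, and it is a
root by Lemmas \ref{three} and \ref{full}. In case (2), the function
$u\mapsto\om(E_uw,z')$ on $U_0$ is the sum of $Q$ and an affine function. It is
not constant, because $\om(v,a)\ne0$. So it vanishes at some $u$, and we take
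$x=E_uw$.

\emph{Step 2: $U=z^\perp$.}
For an outer root $w$, put $\phi(w)=\om(w,u_0)/\om(w,z)$. The function $\phi$ is
not constant, since the outer roots span $V$ and $u_0\notin kz$. Suppose that
$\phi(w)\ne\phi(w')$. Apply Step 1 to $w$ and $z'=\tau_{w'}z$, noting that
$\om(z',z)=\om(w',z)^2\neq0$. The resulting root $x$ has $\phi(x)=\phi(w)$, and
$y=\tau_{w'}x=x+cw'$ is a root in $z^\perp$. Thus $c\,\om(w',z)=\om(x,z)\ne0$ and
$$\om(y,u_0)=\om(x,z)\bigl(\phi(w)+\phi(w')\bigr)\ne0 .$$
So $y\in U$, which means that $w$ and $w'$ span the same line in $V/U$. Two
outer roots with the same value of $\phi$ can both be compared with a third.
Hence all outer roots span the same line in $V/U$, and $\dim V/U=1$.

\emph{Step 3: every unit vector $x$ is a root.}
By irreducibility we may replace $x$ by a $\G$-conjugate outside $z^\perp$. Fix
an outer root $w$ and write $x=sw+u$ with $u\in z^\perp$. By Step 2, the element
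$E_{u/\om(x,z)}$ lies in $\G$. It sends $x$ to a unit vector in $sw+kz$. In case
(1) this vector is a root by Lemma \ref{three}. In case (2) it equals $w$,
because $Q(w+z)=0$.

In case (2) we have $n>\dim U_0=4$. So in both cases the $\tau_x$ with $Q(x)=1$
generate $\Or(Q)$.
\end{proof}

\subsection{A proof for $p=2$}

\begin{prop}\label{even}
In the cases {\rm(a)} and {\rm(b)} of Theorem \ref{main}, the group $\G$ is
$S_{n+1}$ and $S_{n+2}$ respectively, in the standard representation. In case
{\rm(c)} it is $\Or(Q)$, and it is isomorphic to neither of these groups.
\end{prop}
\begin{proof}
Put $q=|k|$. If $N>n+1$, then $\zeta+\zeta^{-1}\in k$, so $q\equiv\pm1\bmod N$.
As $N\ge7$, we have $q\ge8$, and Proposition \ref{criterion}(1) applies.

Let $N=n+1$, so that $k=\F_2$. The only linear relation among the $v_i$
$(i\in\Z/N\Z)$ is $\sum v_i=0$. Since $f/g=(1+X)^N/(1+X^N)$, formula
\eqref{series} reads
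$$\om(v_i,v_{i+j})=\binom Nj\bmod2\qquad(0<j<N).$$
Let $h$ be the power of $2$ with $h<N<2h$. By Lucas' theorem, $\binom N1$ and
$\binom Nh$ are odd, and $\binom N{h-1}$ is even unless $N=2h-1$. If
$N\neq h+1$, the residues $-1,0,h-1,h$ are distinct. So for $N\ne h+1,2h-1$,
Proposition \ref{criterion}(2) applies to
$$v=v_0,\qquad v'=v_{h-1},\qquad a=v_{-1},\qquad a'=v_h .$$

The two remaining values of $N$ are the cases (a) and (b). Index the coordinates
of $\F_2^{n+2}$ by $\Z/N\Z\cup\{\infty\}$. If $N=h+1$, then $\om(v_i,v_j)=1$
exactly when $j=i\pm1$, and we send $v_i$ to $e_i+e_{i+1}$. If $N=2h-1$, then
$\om(v_i,v_j)=1$ for all $i\ne j$, and we send $v_i$ to $e_i+e_\infty$. In both
cases the images sum to zero in $D$ and have the same pairings as the $v_i$, so
we obtain an isometry $V\simeq D$. It turns the generators $\tau_{v_i}$ into the
transpositions $(i\ \,i+1)$, respectively $(i\ \infty)$. These generate
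$S_{n+1}$, respectively $S_{n+2}$.

Finally, in case (c) we have $q\ge8$ or $n\ge10$. The $2$-part $2q^{n(n-2)/4}$
of $|\Or(Q)|$ then exceeds $2^{n+1}$, so it does not divide $(n+2)!$.
\end{proof}

\begin{rmk}\label{correction}
It is asserted in \cite[Proposition 2.12]{Y} that $\G=\Sp_4(k_\la)$ when $p=2$,
$n=4$ and $N>5$, on the ground that there is no invariant quadratic form. The
reader can check directly that there is one. Write
$g=X^4+B_1X^3+B_2X^2+B_1X+1$, where $B_2=g(1)\ne0$. Then both companion matrices
preserve
$$(B_1^2+B_2)(x_1^2+x_2^2+x_3^2+x_4^2)+B_1B_2(x_1+x_3)(x_2+x_4)
+B_2^2(x_1x_3+x_2x_4).$$
\end{rmk}

\section{Appendix}
We keep $p=2$ and $q=|k|$, and determine the type of $Q$. Over $\bF_2$ the
maximal totally singular subspaces form two families. Two such subspaces lie in
the same family if and only if their intersection has even codimension in each
(see \cite[Chapter 11]{T}). The $q$-Frobenius preserves the families if $Q$ has
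type $+$, since one of these subspaces is then rational. It exchanges them if
$Q$ has type $-$, since it exchanges the two singular lines of an anisotropic
plane.

\begin{prop}\label{sign}
The type of $Q$ is $(-1)^m$, where $m=\lceil n/4\rceil$ if $N=n+1$. If $N>n+1$,
then $m=0$ or $m=n/2$ according as $q\equiv1$ or $q\equiv-1\bmod N$.
\end{prop}
\begin{proof}
Let $I=\{j\in J\mid 0<j<N/2\}$. By the definition of $Q$, the eigenvectors of
$B$ with eigenvalues $\zeta^j$ $(j\in I)$ span a maximal totally singular
subspace. Frobenius replaces $I$ by $qI$, so the type is
$(-1)^{|qI\setminus I|}$. If $N=n+1$, then $q=2$ and $I=\{1,\dots,n/2\}$, so
$|qI\setminus I|=\lceil n/4\rceil$. Otherwise $qI=\pm I$.
\end{proof}

\end{document}
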